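\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\begin{flushleft}
\LARGE \bf Rationality of Invariant Fields of Lie Algebras
\\ and Algebraic Groups with Levi Factor $\mathfrak{sl}_2$
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The field of rational invariants is proved to be purely transcendental for every
finite-dimensional representation of every connected complex linear algebraic group of
semisimple rank at most one. The radical and the generic stabilizer are arbitrary.
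The unipotent radical is eliminated first. The remaining action is not linear in general,
and it is reduced to a linear one with the help of covariants of a single binary form.

As a consequence, Dixmier's fourth problem has a positive answer for all Lie algebras with
Levi factor $\mathfrak{sl}_2$ and for all Lie algebras of dimension at most ten. We also obtain
rationality of the moduli of curves in every complete linear system on a Hirzebruch surface
$\mathbb F_n$, $n\geqslant1$, and of the fields of differential invariants of tensors and
connections on surfaces.
\end{abstract}

\section{Introduction}

The Casimir operators of a semisimple Lie algebra form a polynomial ring. Other Lie algebras
may have too few polynomial invariants, and one passes to rational invariants of the coadjoint
representation. These are usually described by a functional basis. It is much more to ask for a
\emph{rational basis}, i.e.\ for algebraically independent invariants through which every rational
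invariant is expressed rationally. Whether such a basis exists is the fourth problem in Dixmier's
list~\cite{Dixmier}, where it is stated for the centre of the enveloping skew field. It is a part
of the rationality problem for the field $\C(V)^G$, where $V$ is a representation of a connected
linear algebraic group~$G$ (see \cite{Dolgachev,PV}).

Two classical theorems solve the latter problem for all representations of a group.
The field is rational if $G$ is solvable, by Miyata and Vinberg~\cite{Miyata,Vinberg};
the case of solvable Lie algebras goes back to Bernat~\cite{Bernat}.
It is also rational if $G=\SL_2$, by Katsylo and Bogomolov~\cite{BK,K1,K2,K3}.

The next case is that of $\SL_2$ acting on a non-trivial unipotent radical. As far as we know,
it has been studied only for particular families. Ooms~\cite{Ooms} solved Dixmier's problem for
Lie algebras of dimension at most eight; his paper also surveys the other known cases.
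Bogomolov, B\"ohning and Graf von Bothmer~\cite{BBB} treated indecomposable generically free
representations of large dimension of the special affine groups. Groups of this kind also occur
in the work of Shepherd-Barron and Ma on trigonal curves~\cite{Ma,SB}.
The two classical theorems cannot simply be applied one after the other. The subgroup $\SL_2$
is not normal, and the quotient by the radical is no longer a representation.

In this paper we settle the case completely.
\emph{If $G$ is connected and its quotient by the radical is trivial or $\PGL_2$, then
$\C(V)^G$ is rational for every representation $V$} (Theorem~\ref{Main}).
The only deep result used is the rationality of the moduli space of one binary form.

The proof works with towers of affine extensions of fields. This class is wider than the class of
representations and survives the elimination of a unipotent group. Its useful feature is that
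some storeys of a tower may be moved to the bottom, while storeys of rank one do not affect
rationality.

The known facts that we need are collected in Section~\ref{SecPrelim}. The reduction procedure is
described in Section~\ref{SecProc} and is carried out for a 14-dimensional Lie algebra in
Section~\ref{SecExample}. Section~\ref{SecNot} fixes the notations for the Levi factor.
Sections~\ref{SecLow} and~\ref{SecHigh} treat the towers according to the degree of the binary
form at their bottom and end with the main theorem. Applications are given in
Section~\ref{SecAppl}.

\section{Preliminaries}\label{SecPrelim}

The ground field is $\C$. A field is called \emph{rational} if it is purely transcendental
over~$\C$; this includes $\C$ itself. A \emph{module} is a finite-dimensional rational
representation. The \emph{semisimple rank} of a connected linear algebraic group is the rank of
its quotient by the radical. By $V_d$ we denote the $\SL_2$-module of forms of degree $d$ in the
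variables $\xi,\eta$.

The following published results will be used.

\medskip

(A) \emph{The field $\C(\PP V_d)^{\PGL_2}$ is rational for every $d$} \cite{BK,K1,K2}.

\smallskip

(B) \emph{If a linear algebraic group acts generically freely on an irreducible variety $Y$ and
$M$ is a module, then the $\C(Y)$-space $\C(Y)\otimes M$ has a basis of invariant elements.}
This is the no-name lemma \cite{BK,Dolgachev}.

\smallskip

(C) \emph{The centre of the skew field of fractions of $U(\g)$ is isomorphic to the field
$\C(\g^*)^\g$ of rational coadjoint invariants} \cite{RV}.

\medskip

The next lemma is due to Miyata~\cite{Miyata}. We recall its short proof.

\begin{lemma}\label{LemMiyata}
Let a group $G$ act by automorphisms on a field $P(t)$, where $t$ is transcendental over~$P$.
If $P$ and $P+Pt$ are $G$-stable, then $P(t)^G$ is either $P^G$ or a simple transcendental
extension of $P^G$.
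\end{lemma}

\begin{proof}
The group preserves $P[t]$ and the degrees of polynomials. So the polynomial part of an invariant
rational function is invariant, and the same is true for all partial quotients of its continued
fraction. Hence $P(t)^G$ is generated by invariant polynomials. If some of them have positive
degree, choose one, $\varphi$, of the least positive degree. The coefficients in the
$\varphi$-adic expansion of an invariant polynomial are invariant by uniqueness. Their degrees
are less than $\deg\varphi$, so they lie in $P^G$. Thus $P(t)^G=P^G(\varphi)$.
\end{proof}

\section{The reduction procedure}\label{SecProc}

Let a linear algebraic group $G$ act by $\C$-automorphisms on a field $K$. A \emph{submodule}
of $K$ is a finite-dimensional $G$-stable complex subspace on which the action is rational.
All subfields below are $G$-stable.

An extension $P\subset P'$ is \emph{affine of rank $r$} if $P'=P(t_1,\dots,t_r)$, where the $t_j$
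are algebraically independent over $P$ and the space
\[
A=P+Pt_1+\dots+Pt_r
\]
is $G$-stable. Note that any elements of $A$ which are linearly independent modulo $P$ are
algebraically independent over $P$. The extension is a \emph{step generated by} a submodule $M$
if $A=P+PM$. The field $K$ is a \emph{tower over $P$} if it is obtained from $P$ by finitely many
steps. A \emph{tower} is a tower over $\C$.

For example, let $G$ act on an affine space $V$ by affine transformations. Then $\C(V)$ is a
tower with a single step, which is generated by the affine functions.

We use two operations, both immediate from the definitions.

\medskip

{\it Cutting.} Let $A'$ be a $G$-stable $P$-space with $P\subset A'\subset A$. Then both
extensions $P\subset P(A')\subset P'$ are affine. If the original extension is a step generated
by $M$, so is the second one. The first one is a step whenever $A'=P+PM'$ for a submodule $M'$.

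\medskip

{\it Exchange.} Let $P=K_0\subset\dots\subset K_j$ be a chain of affine extensions. Let
$E\subset K$ be a finite-dimensional $G$-stable $P$-space whose basis is algebraically independent
over $K_j$. Then
\[
P(E)=K_0(E)\subset\dots\subset K_j(E)
\]
is a chain of affine extensions of the same ranks, and steps remain steps. In other words,
$E$ can be adjoined first instead of last.

\medskip

Let $G=L\ltimes U$ be a Levi decomposition, with $U$ the unipotent radical. For a connected group
of semisimple rank one the field $K^G$ is found in four stages.

\medskip

1. {\it Elimination of the unipotent radical.} The tower $K$ is replaced by $K^U$, which is a
tower for the reductive group $L$.

\medskip

2. {\it Choice of a base.} The first step on which $\SL_2$ acts non-trivially adjoins the
coefficients of a generic binary form. It is moved to the bottom.

\medskip

3. {\it Sorting.} Covariants of this form cut the other steps into pieces of small rank.
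The pieces of full rank are moved down, until only extensions of rank one are left above them.

\medskip

4. {\it Normalization.} The bottom field now comes from a linear action, and its invariants are
known or are found on a cross-section. Lemma~\ref{LemMiyata} carries rationality to the top.

\medskip

The first stage needs no assumption on the semisimple rank.

\begin{lemma}\label{LemUnip}
If $K$ is a tower for $G=L\ltimes U$, then $K^U$ is a tower for $L$.
\end{lemma}

\begin{proof}
Every $G$-module has a filtration by submodules with trivial action of $U$ on the quotients.
Cutting the steps along such filtrations, we may assume that in each step
$P\subset P'=P(t_1,\dots,t_r)$ the $t_j$ lie in the generating submodule and
\begin{equation}\label{EqTransl}
u(t_j)-t_j\in P,\qquad u\in U.
\end{equation}
We show that $P^U\subset P'^{\,U}$ is a step for $L$, with the space $A^U$ in the role of $A$.

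Invariants which are linearly independent over $P^U$ are linearly independent over $P$. To see
this, normalize one coefficient of a shortest relation to be $1$ and apply $u-1$. Hence $A^U$ has
a finite $P^U$-basis $1,y_1,\dots,y_s$. It can be completed to a $P$-basis of $A$ by some of the
$t_j$, which we rename $z_1,\dots,z_{r-s}$. By~\eqref{EqTransl}, the partial derivatives with
respect to the variables $y,z$ commute with $U$.

We claim that $P[y,z]^U=P^U[y]$. Suppose not, and let $b$ be an invariant polynomial of least
degree outside $P^U[y]$. All first derivatives of $b$ are invariant and of lower degree, so they
belong to $P^U[y]$. In characteristic zero this implies
\[
b=b_1(y)+c_0+\sum_k c_kz_k,\qquad b_1\in P^U[y],\quad c_0\in P,\quad c_k\in P^U.
\]
Then $b-b_1\in A^U$. By the choice of the basis, $c_k=0$ for $k\geqslant1$ and $c_0\in P^U$,
a contradiction.

Now write an element of $P'^{\,U}$ as a quotient of coprime polynomials in $y,z$, where the
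denominator has leading coefficient $1$ for a graded monomial order. The group $U$ preserves this
normalization by~\eqref{EqTransl}. So the numerator and the denominator are invariant, and
$P'^{\,U}=P^U(y_1,\dots,y_s)$. The space $A^U$ is $L$-stable since $U$ is normal.

It remains to generate $A^U$ by a submodule. Let $P_{\rm f}$ and $K_{\rm f}$ be the sums of all
submodules of $P$ and $K$. They are subalgebras, and $P$ is the fraction field of $P_{\rm f}$
because $P$ is a tower. For $a\in A^U$ the space
$\{p\in P_{\rm f}\mid pa\in K_{\rm f}\}$ is therefore non-zero. It is $U$-stable, and $U$ acts on
it locally finitely and unipotently. Hence it contains an invariant $p\ne0$. The $G$-orbit of $pa$
spans a submodule contained in $A^U$. Applying this to $a=y_1,\dots,y_s$, we get a submodule which
spans $A^U$ over $P^U$ together with~$1$.
\end{proof}

\section{Illustrative example}\label{SecExample}

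Consider the 14-dimensional Lie algebra $\g=\mathfrak{sl}_2\ltimes(V_1\oplus V_3\oplus V_4)$.
The only non-zero bracket in its radical is the multiplication $V_1\times V_3\to V_4$. In the
monomial bases $p_i=\xi^{1-i}\eta^i$, $q_j=\xi^{3-j}\eta^j$, $z_k=\xi^{4-k}\eta^k$ it reads
\[
[p_i,q_j]=z_{i+j},\qquad i=0,1,\quad j=0,\dots,3.
\]
We regard the basis elements as coordinates on $\g^*$ and use the tower
\[
\C\subset\C(z)\subset\C(z,q)\subset\C(z,q,p)\subset\C(\g^*).
\]

The unipotent radical $U$ fixes the $z_k$ and acts on the second step by
\[
q_j\mapsto q_j+\theta_0z_j+\theta_1z_{j+1}.
\]
The last two steps give no invariants. Indeed, at a general point the subgroup corresponding to
$V_3$ fixes $z,q$ and translates $p$ arbitrarily. The subgroup corresponding to $V_4$ fixes
$z,q,p$ and translates the coordinates of $\mathfrak{sl}_2$ arbitrarily, since a general quartic
has a finite stabilizer.

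The invariant affine functions of the second step are spanned over $\C(z)$ by $1$ and the maximal
minors of the matrix with rows $(z_0,\dots,z_3)$, $(z_1,\dots,z_4)$, $(q_0,\dots,q_3)$. These
minors form a copy of $V_3$, but the step they generate has rank two. It is straightened by the
Hessian of the quartic, which has the components
\begin{gather*}
h_0=z_0z_2-z_1^2,\quad h_1=\tfrac12(z_0z_3-z_1z_2),\quad
h_2=\tfrac16(z_0z_4+2z_1z_3-3z_2^2),\\
h_3=\tfrac12(z_1z_4-z_2z_3),\quad h_4=z_2z_4-z_3^2.
\end{gather*}
Namely, the determinants
\[
u_i=\begin{vmatrix}
z_0&z_1&z_2&z_3\\ z_1&z_2&z_3&z_4\\ h_i&h_{i+1}&h_{i+2}&h_{i+3}\\ q_0&q_1&q_2&q_3
\end{vmatrix},\qquad i=0,1,
\]
are $U$-invariant and span a copy of $V_1$. They are linearly independent over $\C(z)$, as is seen
at $z=(1,0,0,0,1)$. Thus $\C(\g^*)^U=\C(z,u_0,u_1)$.

Now the pair $u_0,u_1$ is moved to the bottom, and $\SL_2$ is eliminated by the normalization
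$u_0=0$, $u_1=1$, $z_1=0$. A general orbit meets this cross-section exactly once.
Let $F_1,F_2,F_3$ be the covariants of the quartic with the leading coefficients
\[
z_0,\qquad z_0z_2-z_1^2,\qquad z_0^2z_3-3z_0z_1z_2+2z_1^3,
\]
evaluated at $(u_1,-u_0)$, and let $F_4=z_0z_4-4z_1z_3+3z_2^2$. On the cross-section they become
$z_0$, $z_0z_2$, $z_0^2z_3$ and $z_0z_4+3z_2^2$. Therefore $F_1,\dots,F_4$ form a rational basis of
$\C(\g^*)^\g$.

\section{Notations}\label{SecNot}

A connected reductive group of semisimple rank at most one is a quotient of $\SL_2\times T$ for
some torus $T$. In Sections~\ref{SecLow} and~\ref{SecHigh} we therefore put $L=\SL_2\times T$, and
all towers and modules refer to $L$ unless stated otherwise.

An irreducible module has the form $V_d\otimes\chi$, where $\chi$ is a character of $T$. It is
said to be of \emph{type} $d$. Tensoring with a character is called \emph{twisting}.

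A \emph{base} of a tower $K$ is an irreducible submodule $R\subset K$ of type $d\geqslant1$ such
that a basis of $R$ is algebraically independent over $\C$ and $K$ is a tower over $\C(R)$.
The field $\C(R)$ is the function field of the space $R^*$ of binary forms of degree $d$.

For a base $R$ we write $P=\C(R)$. The \emph{generic form} $f\in P\otimes R^*$ is the invariant
element given by the identity map of $R^*$.

For a module $M$, the space $P\otimes M$ carries the diagonal action of $L$. If $M$ generates a
step $K'\subset K''$ with $P\subset K'$, then multiplication gives an equivariant $P$-linear map
$P\otimes M\to K''$. Its image, together with $1$, spans the space $A$ of this step over $K'$.
So every stable $P$-subspace of $P\otimes M$ can be used for cutting the step.

\section{Towers over linear and quadratic forms}\label{SecLow}

\subsection{Bases and sorting}

\begin{lemma}\label{LemBase}
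Either a tower $K$ has a base, or $K^L$ is rational. For every base $R$ the field $\C(R)^L$ is
rational.
\end{lemma}

\begin{proof}
By complete reducibility and cutting, we may assume that each step is generated by an irreducible
submodule. If all these submodules are of type $0$, all steps have rank at most one, and
Lemma~\ref{LemMiyata} applies.

Otherwise let $K'\subset K''$ be the first step generated by a submodule $R$ of type
$d\geqslant1$. The group $\SL_2$ acts trivially on $K'$, so it acts $K'$-linearly on $A$. The
representation $K'\otimes R$ is irreducible and non-trivial. Its map to $A/K'$ is non-zero, since
$R\not\subset K'$, and hence is injective. Thus a basis of $R$ is algebraically independent over
$K'$. By exchange, $R$ is a base.

Finally, $\C(R)$ is an affine extension of rank one of $\C(\PP R^*)$, generated by any non-zero
element of $R$. The second assertion follows from (A) and Lemma~\ref{LemMiyata}.
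\end{proof}

\begin{lemma}\label{LemSort}
Let $R$ be a base of $K$. Suppose that for every module $M$ the space $P\otimes M$ is written as a
sum of stable $P$-subspaces of dimension at most two. Then there are two-dimensional summands
$E_1,\dots,E_n$, $n\geqslant0$, of such sums and an equivariant $P$-linear embedding of
$E=E_1\oplus\dots\oplus E_n$ in $K$ with the following properties:
\begin{enumerate}
\item[1)] a basis of $E$ is algebraically independent over $P$;
\item[2)] $K$ is obtained from $P(E)$ by affine extensions of rank one.
\end{enumerate}
In particular, $K^L$ is rational if $P(E)^L$ is.
\end{lemma}

\begin{proof}
Cut every step above $P$ by adjoining the images of the summands one at a time. The result is a
chain of affine extensions from $P$ to $K$ of ranks at most two. We go up this chain, keeping the
current field in the form required by 1) and 2).

An extension of rank zero or one preserves this form. In an extension of rank two, the
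corresponding summand is two-dimensional and embeds in $K$, and its basis is algebraically
independent over the current field. By exchange it can be adjoined before all the preceding
extensions of rank one, so we add it to $E$. The last assertion follows from
Lemma~\ref{LemMiyata}.
\end{proof}

\subsection{Linear forms}

\begin{lemma}\label{LemOne}
If a tower $K$ has a base of type $1$, then $K^L$ is rational.
\end{lemma}

\begin{proof}
The generic form $f$ is linear. In $P\otimes(V_e\otimes\chi)$ the subspaces of forms divisible by
$f^k$, $k=0,\dots,e$, are stable and make up a full flag. So $P\otimes M$ has a stable full flag for
every module $M$. Cutting along these flags, we obtain $K$ from $P$ by affine extensions of rank
one. It remains to apply Lemmas~\ref{LemMiyata} and~\ref{LemBase}.
\end{proof}

\subsection{Quadratic forms}

\begin{lemma}\label{LemTwo}
If a tower $K$ has a base of type $2$, then $K^L$ is rational.
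\end{lemma}

\begin{proof}
Let $\ell\subset R^*$ be the line spanned by $\xi\eta$, and let $N\subset L$ be its stabilizer.
The group $N$ contains a maximal torus $H$ of $L$ as a subgroup of index two. Fix
$\sigma\in N\setminus H$. Every $N$-module is a direct sum of modules of dimension one and of
two-dimensional modules with a basis $w,\sigma w$ of $H$-eigenvectors.

The open set $\Omega\subset R^*$ of non-degenerate forms is $L\times_N\ell^\times$, where
$\ell^\times=\ell\setminus\{0\}$. For a module $M$, write $M=\bigoplus W_k$ as a sum of
irreducible $N$-modules. Then we have a decomposition of equivariant vector bundles
\[
\Omega\times M=\bigoplus_k L\times_N(\ell^\times\times W_k).
\]
Passing to rational sections, we decompose $P\otimes M$ into stable subspaces of dimension at most
two. Apply Lemma~\ref{LemSort}. The space $E$ consists of the rational sections of
$L\times_N(\ell^\times\times W)$ for some $N$-module $W$, and $P(E)$ is the function field of the
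dual bundle. Restriction to the cross-section gives
\[
P(E)^L\cong\C(\ell\oplus W^*)^N.
\]

Choose coordinates on $\ell\oplus W^*$ which are $H$-eigenvectors and are permuted by $\sigma$ up
to scalars. The field $\C(\ell\oplus W^*)^H$ is generated by the lattice $\Lambda$ of $H$-invariant
Laurent monomials. The element $\sigma$ acts on this field with $\sigma^2=1$ and sends monomials
to multiples of monomials. A lattice with an involution is a direct sum of trivial, sign and
regular lattices~\cite{Reiner}. After rescaling the monomials in an adapted basis of $\Lambda$, the
action is a combination of
\[
m\mapsto\pm m,\qquad m\mapsto m^{-1},\qquad m\leftrightarrow m'.
\]
In the second case replace $m$ by $(1-m)/(1+m)$. In the third case replace $m,m'$ by $m+m'$,
$m-m'$. We get algebraically independent generators, each of which is multiplied by $\pm1$ under
$\sigma$. The field of invariants is rational by Lemma~\ref{LemMiyata}.
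\end{proof}

\section{Towers over forms of higher degree}\label{SecHigh}

\subsection{General case}

A form of degree at least three has enough covariants to generate all modules from the smallest
ones.

\begin{lemma}\label{LemCov}
Let $R$ be a base of type $d\geqslant3$. For every module $M$ the space $P\otimes M$ is a sum of
images of equivariant $P$-linear maps $P\otimes M'\to P\otimes M$, where $M'$ is of type $0$ or $1$
if $d\ne4$, and of type $0$, $1$ or $2$ if $d=4$.
\end{lemma}

\begin{proof}
Call a module good if it has this property. Sums, quotients and twists of good modules are good.
Every irreducible module is a twist of a quotient of a tensor power of $V_1$. So it suffices to
prove that tensoring with $V_1$ preserves good modules. For this it is enough that $M'\otimes V_1$
be good for all the allowed $M'$. Since
\[
V_1\otimes V_1=V_0\oplus V_2,\qquad V_2\otimes V_1=V_1\oplus V_3,
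\]
we only have to show that $V_2$ is good for $d\ne4$ and that $V_3$ is good for $d=4$.

Let $d\geqslant5$. A general set of $d$ points of the projective line has no automorphisms. Thus
$\PGL_2$ acts generically freely on $\PP R^*$. By (B), the space $P\otimes V_2$ has a basis of
invariant elements.

For $d=3,4$ we use the Hessian $h$ of the generic form $f$. The two first derivatives of $f$ give a
map from a module of type $1$, and so do those of $h$. The form $h$ itself gives a map from a
module of type $0$. These maps are equivariant after suitable twists. The spanning property is an
open condition, so it can be checked at one point of $R^*$.

For $d=3$, the forms $f_\xi$, $f_\eta$, $h$ span $P\otimes V_2$. Indeed, at $f=\xi^3+\eta^3$ they are
non-zero multiples of $\xi^2$, $\eta^2$, $\xi\eta$.

For $d=4$, the forms $f_\xi$, $f_\eta$, $h_\xi$, $h_\eta$ span $P\otimes V_3$. Indeed, at
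$f=\xi^4+\eta^4$ they are non-zero multiples of $\xi^3$, $\eta^3$, $\xi\eta^2$, $\xi^2\eta$.
\end{proof}

\begin{lemma}\label{LemGen}
If a tower $K$ has a base $R$ of type $3$ or of type $d\geqslant5$, then $K^L$ is rational.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemSort} to the sums given by Lemma~\ref{LemCov}. A two-dimensional summand is
isomorphic to $P\otimes M'$ with $M'$ of type $1$. Hence
\[
P(E)=\C(R\oplus R_1\oplus\dots\oplus R_n),
\]
where the $R_i$ are submodules of type $1$ and a basis of the whole sum is algebraically
independent. If $n=0$, then $P(E)^L$ is rational by Lemma~\ref{LemBase}. If $n\geqslant1$, then
$P(E)$ is a tower with the base $R_1$, and Lemma~\ref{LemOne} applies.
\end{proof}

\subsection{Quartic forms}

The degree four is special, since a general quartic has symmetries. Here we change the base.

\begin{lemma}\label{LemFour}
If a tower $K$ has a base $R$ of type $4$, then $K^L$ is rational.
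\end{lemma}

\begin{proof}
Let $M$ generate a step above $P$. For a map from Lemma~\ref{LemCov}, the image of $1\otimes M'$
under $P\otimes M'\to P\otimes M\to K$ is a submodule. So after cutting we may assume that each
step above $P$ has positive rank and is generated by a submodule of type $0$, $1$ or $2$. If only
type $0$ occurs, we conclude by Lemmas~\ref{LemMiyata} and~\ref{LemBase}.

Otherwise consider the first step $K'\subset K''$ above $P$ generated by a submodule $R'$ of type
$e\in\{1,2\}$. Then $K'=P(t_1,\dots,t_s)$, where the $t_j$ are $\SL_2$-invariant and algebraically
independent over $P$. We claim that $K'\otimes V_e$ has no proper non-zero $\SL_2$-stable
$K'$-subspace.

Such a subspace would define an $\SL_2$-equivariant rational map $\varphi$ from $V_4\times\C^s$ to
a Grassmannian of proper non-zero subspaces of $V_e$. Let $Q\subset\SL_2$ be the standard
quaternion group of order eight, and put
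\[
\Sigma=V_4^Q\times\C^s=\langle\xi^4+\eta^4,\ \xi^2\eta^2\rangle\times\C^s.
\]
A general quartic is equivalent to a form in $V_4^Q$. The domain of $\varphi$ is open and
$\SL_2$-stable, so it meets $\Sigma$. The values of $\varphi$ on $\Sigma$ are $Q$-stable subspaces.
There are only finitely many of them, because $V_1$ is an irreducible $Q$-module and $V_2$ is a sum
of three distinct characters of $Q$. Thus $\varphi$ is constant on $\Sigma$. The normalizer of $Q$
preserves $\Sigma$, so it preserves this constant value. But the normalizer is the binary
octahedral group, which acts irreducibly on $V_1$ and on $V_2$. This proves the claim.

The map $K'\otimes R'\to A/K'$ is non-zero, since the step has positive rank. By the claim it is
injective. So a basis of $R'$ is algebraically independent over $K'$, and by exchange $R'$ is a
base of $K$. It remains to apply Lemma~\ref{LemOne} or Lemma~\ref{LemTwo}.
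\end{proof}

\begin{theorem}\label{Main}
Let $G$ be a connected complex linear algebraic group of semisimple rank at most one. Then $K^G$ is
rational for every tower $K$ for $G$. In particular, the fields $\C(V)^G$ and $\C(\PP V)^G$ are
rational for every $G$-module $V$. The first of them is also rational if $G$ acts on $V$ by affine
transformations.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemUnip}, the field $K^U$ is a tower for a Levi subgroup of $G$. Hence it is a tower
for a group $L=\SL_2\times T$ which maps onto this subgroup, and $K^G=(K^U)^L$. By
Lemma~\ref{LemBase} we may assume that $K^U$ has a base. Lemmas~\ref{LemOne}, \ref{LemTwo},
\ref{LemGen} and~\ref{LemFour} cover all its possible types. For the projective space we use the
equality $\C(\PP V)^G=\C(V)^{G\times\C^*}$.
\end{proof}

\begin{note}
The result (A) is needed only when the base has type $d\geqslant5$ and the sorting in
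Lemma~\ref{LemGen} gives $n=0$. For $d\leqslant4$ the field in (A) has transcendence degree at
most one, and its rationality is elementary.
\end{note}

\section{Applications}\label{SecAppl}

\subsection{Dixmier's fourth problem}

\begin{theorem}\label{ThLie}
Let $\g$ be a finite-dimensional complex Lie algebra. Suppose that its Levi factor is zero or
$\mathfrak{sl}_2$, or that $\dim\g\leqslant10$. Then $\C(\g^*)^\g$ and the centre of the enveloping
skew field of $\g$ are rational.
\end{theorem}

\begin{proof}
By (C) it suffices to consider $\C(\g^*)^\g$. Let $G\subset\GL(\g)$ be the smallest algebraic group
whose Lie algebra contains ${\rm ad}\,\g$. It is connected, and $\C(\g^*)^\g=\C(\g^*)^G$. The Lie
algebra of $G$ and ${\rm ad}\,\g$ have the same derived algebra, and hence isomorphic Levi factors.
So the first case follows from Theorem~\ref{Main}.

Let $\dim\g\leqslant10$. The invariant field of a direct sum is the free composite of the invariant
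fields of the summands, and the invariant field of a simple Lie algebra is rational. Hence we may
assume that $\g$ is indecomposable and not simple. Then the Levi factor $\mathfrak s$ acts
faithfully on the radical $\mathfrak r$, since a simple ideal of $\mathfrak s$ acting trivially
would be a direct summand of $\g$.

If $\mathfrak s$ has rank at least two, the bound on the dimension leaves only
$\mathfrak s=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $\dim\mathfrak r=4$. As a module,
$\mathfrak r$ is the direct sum or the tensor product of the two standard modules. In both cases
some central element of $\SL_2\times\SL_2$ acts on $\mathfrak r$ as $-1$, so $\mathfrak r$ is
Abelian. The first algebra is decomposable. The second one is $\mathfrak{so}_4\ltimes\C^4$, the
complexified Poincar\'e algebra, which has two independent invariants. Its invariant field is
unirational of transcendence degree two, and it is rational by Castelnuovo's theorem.
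\end{proof}

The algebra $\g$ in Theorem~\ref{ThLie} need not be algebraic. In the first case its radical may
have any dimension and any derived length.

\subsection{Moduli spaces, differential invariants and homogeneous spaces}

\begin{corollary}\label{CorToric}
Let $X$ be a complete simplicial toric variety. Suppose that the variables of its Cox ring have
pairwise distinct degrees, except that two of them may have the same degree. Then the quotient of
every non-empty complete linear system on $X$ by ${\rm Aut}^0(X)$ is rational.
\end{corollary}

\begin{proof}
By~\cite{Cox}, the group $G$ of graded automorphisms of the Cox ring is connected and maps onto
${\rm Aut}^0(X)$. Its Levi subgroup is $\prod\GL_{n_i}$, where the $n_i$ are the numbers of
variables in the various degrees. So $G$ has semisimple rank at most one. A complete linear system
is the projectivization of a graded piece of the Cox ring, which is a $G$-module.
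\end{proof}

The hypothesis holds for all Hirzebruch surfaces $\mathbb F_n$ with $n\geqslant1$. It also holds for
all well-formed weighted projective spaces in which at most one weight is repeated, and that one
only twice. The linear systems of relative degree three on $\mathbb F_1$ give the theorem of
Ma~\cite{Ma} on trigonal curves of odd genus.

\begin{corollary}
For any fixed list of tensor fields and affine connections on a complex surface and any $k$, the
field of their rational differential invariants of order at most $k$ with respect to all local
changes of coordinates is rational.
\end{corollary}

\begin{proof}
This is the field of invariants of the space of $k$-jets at the origin under the group of
$(k+2)$-jets of coordinate changes which fix the origin. The group is connected, its Levi subgroup
is $\GL_2$, and it acts by affine transformations.
\end{proof}

\begin{corollary}
Let $\Gamma$ be $\GL_n$, $\SL_n$ or ${\rm Sp}_{2n}$. Then $\Gamma/G$ is rational for every closed
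connected subgroup $G$ of semisimple rank at most one.
\end{corollary}

\begin{proof}
Let $G$ act on $\Gamma$ by left multiplication. The entries of each column span a submodule of
$\C(\Gamma)$. When the preceding columns are fixed, a column runs through a dense open subset of an
affine subspace. So $\C(\Gamma)$ is a tower, and $G\backslash\Gamma\cong\Gamma/G$ is rational.
\end{proof}

For solvable $G$ the last assertion was known, for any connected ambient linear group~\cite{CZ}.

\section{Concluding remarks}

For groups of semisimple rank at most one, the unipotent radical creates no new difficulty in the
rationality problem. It destroys the linearity of the action, but leaves a tower, and every tower
is reduced either to one binary form or to an elementary case. The assumption that the group is
connected cannot be dropped, in view of Saltman's examples of finite groups with non-rational
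invariant fields~\cite{Saltman}.

We make no claim about higher semisimple rank. Lemma~\ref{LemUnip} and the two operations on towers
remain valid there, but the analogue of (A) is missing. In rank two it would already include the
rationality of the moduli space of plane sextics. It is natural to ask whether, for the Levi factors
$\mathfrak{sl}_3$ and $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, the general problem can again be
reduced to irreducible representations.

\end{document}
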